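\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}

\begin{document}

\title[Tunnel Number and Folding]{Folding Shows that a Sum of $n$ Knots Needs $n$ Tunnels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by folding a Cayley graph onto a tree, that a sum of
$n$ nontrivial knots needs at least $n$ tunnels.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Norwood \cite{N}, a composite knot needs at least two
tunnels. Scharlemann and Schultens \cite{SS1} showed that a sum of $n$
nontrivial knots needs at least $n$, by untelescoping a Heegaard splitting and
studying how its strongly irreducible pieces meet the decomposing annuli. The
refinements in \cite{SS2} and \cite{TT} also rest on thin position. Weidmann
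\cite{W1} used Nielsen cancellation in amalgamated products to prove the
stronger statement that the group of the sum needs $n+1$ generators.

Here we prove the stronger statement with neither Heegaard theory nor
cancellation arguments. Give a group the weight $-1$, $0$ or $1$ according as
it is trivial, nontrivial abelian or nonabelian. Weighing stabilizers in this
way defines a kind of Euler characteristic for graphs on which the knot group
acts. Its value is $r-1$ for a Cayley graph on $r$ generators, and $n$ for the
tree of a sum of $n$ prime knots. The first graph folds onto the second, and no
fold increases the value. The topology that we need concerns one prime knot at
a time and is contained in Lemma~\ref{lem:peripheral}.

The route through the rank of an amalgam is Weidmann's. Equivariant folds come
from Stallings \cite{St}, Bestvina and Feighn \cite{BF} and Dunwoody \cite{D}.
Following a complexity along a sequence of folds is an established method: see
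the proof of Grushko's theorem in \cite[Section 6]{KWM}, and also \cite{W2}
and \cite{BDJW}. Lemma~\ref{lem:peripheral} is a known kind of consequence of
the annulus theorem, going back to Simon \cite{Si}; see also \cite{HW}. What
this note adds is the choice of weight, which reduces the theorem to a single
check on a single fold.

\section{Preliminaries}

Background on knots can be found in \cite{BZ}, and on amalgams and their trees
in \cite{Se}. Prime knots are understood to be nontrivial.

\begin{defn}
The \underline{complement} $C(K)$ of a knot $K\subset S^3$ is obtained by
deleting an open tubular neighborhood of $K$. The \underline{group} of $K$ is
$\Gamma=\pi_1C(K)$, based at a boundary point. The
\underline{peripheral subgroup} $P$ is the image of $\pi_1\partial C(K)$, and
$\mu\in P$ denotes the meridian. The \underline{tunnel number} $t(K)$ is the
smallest number of disjoint, properly embedded arcs that can be drilled out of
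$C(K)$ so as to leave a handlebody.
\end{defn}

\begin{rem}\label{rem:rank}
This handlebody has genus $t(K)+1$, and $C(K)$ is recovered from it by
attaching $2$-handles. So $\Gamma$ is generated by $t(K)+1$ elements.
\end{rem}

Recall that $\mu$ has infinite order and normally generates $\Gamma$. By
Papakyriakopoulos \cite{P}, $C(K)$ is aspherical, and $P\cong\mathbb Z^2$ if
$K$ is nontrivial. In that case $\Gamma$ is nonabelian, since its
abelianization is $\mathbb Z$.

\begin{defn}
A map $(A,\partial A)\to(C(K),\partial C(K))$ of an annulus is
\underline{essential} if it is injective on $\pi_1$ and the image of a
spanning arc cannot be homotoped into $\partial C(K)$ with its endpoints fixed.
\end{defn}

We quote the classical annulus theorem for knot complements only.

\begin{thm}[Cannon and Feustel \cite{CF}]\label{thm:annulus}
Let $K$ be nontrivial, and let $\phi\colon(A,\partial A)\to(C(K),\partial C(K))$
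be an essential map under which the two circles of $\partial A$ have disjoint
images. Then every neighborhood of $\phi(\partial A)$ in $\partial C(K)$
contains the boundary of a properly embedded essential annulus.
\end{thm}

\begin{lem}\label{lem:peripheral}
Let $K$ be prime, $g\in\Gamma$ and $a\neq0$. If $g\mu^ag^{-1}\in P$, then
$g\in P$.
\end{lem}

\begin{proof}
First we show that any $h\in\Gamma$ commuting with $\mu^a$ lies in $P$. The
commutation gives a map of an annulus whose boundary circles each run $a$ times
around the meridian, and whose spanning arc represents $h$. Slide one boundary
circle through $\partial C(K)$ to a disjoint meridian. If $h\notin P$, the map
is essential, so Theorem~\ref{thm:annulus} gives an embedded essential annulus
bounded by two meridians. Meridian disks complete it to a sphere meeting $K$
twice. As $K$ is prime, this sphere cuts off an unknotted arc. The annulus is
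then boundary parallel, which is impossible.

Now suppose that $g\mu^ag^{-1}\in P$ and $g\notin P$. Since $P$ is abelian,
$g^{-1}Pg$ commutes with $\mu^a$, so $g^{-1}Pg\subset P$. Thus right
multiplication by $P$ fixes the distinct cosets $P$ and $Pg^{-1}$. The cover
$Y\to C(K)$ with group $P$ therefore has two boundary tori, each covering
$\partial C(K)$ once. But $Y$ is aspherical with $\pi_1Y\cong\mathbb Z^2$, so
$H_2(Y;\mathbb Z/2)\cong\mathbb Z/2$. Hence one of the tori, or their union,
bounds mod $2$. Since $Y$ is connected, it is compact and has no other
boundary. So $P$ has index two and is normal. This is absurd, because $P$
contains the normal generator $\mu$.
\end{proof}

\begin{defn}
The \underline{weight} of a group $H$ is
\[
w(H)=\begin{cases}
-1&\text{if $H$ is trivial,}\\
\phantom{-}0&\text{if $H$ is nontrivial and abelian,}\\
\phantom{-}1&\text{if $H$ is nonabelian.}
\end{cases}
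\]
Let a group $G$ act on a set $\Omega$ with finitely many orbits, and write
$G_x$ for the stabilizer of $x$. Set $w(\Omega)=\sum w(G_x)$, with one $x$
taken from each orbit. To \underline{glue} $x$ to $y$ is to divide $\Omega$ by
the equivalence relation generated by $hx\sim hy$ for all $h\in G$.
\end{defn}

\begin{lem}\label{lem:glue}
Glue $x$ to $y$. Let $H$ be the stabilizer of their common image, and let
$\Delta$ be the new value of $w(\Omega)$ minus the old one. Then
$H=\langle G_x,G_y\rangle$ if $x$ and $y$ lie in different orbits, and
$H=\langle G_x,g\rangle$ if $y=gx$. Moreover $\Delta\leq1$, and:
\begin{enumerate}
\item[(a)] if $x\neq y$ and $G_x$ or $G_y$ is trivial, then $\Delta=1$;
\item[(b)] if neither is trivial and $H$ is abelian, then $\Delta=0$;
\item[(c)] if neither is trivial and one is nonabelian, then $\Delta\leq0$.
\end{enumerate}
\end{lem}

\begin{proof}
The subgroup $H'$ named in the statement fixes the common image. Conversely,
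sending $hx$ and $hy$ to $hH'$ gives a well defined equivariant map
$Gx\cup Gy\to G/H'$ that factors through the gluing. So $H=H'$. No other orbit
is affected, so in the two cases we have, respectively,
\[
\Delta=w(H)-w(G_x)-w(G_y)\qquad\text{and}\qquad\Delta=w(H)-w(G_x).
\]
If $x=y$, then $\Delta=0$. If $x\neq y$ and, say, $G_x$ is trivial, then
$H=G_y$ in the first case and $H=\langle g\rangle\neq1$ in the second, so
$\Delta=1$. If neither stabilizer is trivial, their weights are $0$ or $1$, and
they are equal in the second case. The remaining claims can then be read off
from the formulas.
\end{proof}

\section{The Combinatorics}

Let $K_1,\dots,K_n$ be prime knots, with groups $\Gamma_i$ and peripheral
subgroups $P_i$. By van Kampen's theorem, the group of $K_1\#\dots\#K_n$ is
the amalgam
\[
G=\Gamma_1*_M\dots*_M\Gamma_n,
\]
where the infinite cyclic group $M=\langle\mu\rangle$ is generated by the
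meridian in each $P_i$. Let $T$ be its Bass--Serre tree
\cite[Section I.4]{Se}. The vertices of $T$ are the cosets $gM$ and
$g\Gamma_i$, and an edge joins $gM$ to $g\Gamma_i$ for each $i$. The $n$ edges
at the vertex $M$ represent the orbits of edges, and each has stabilizer $M$.

\begin{defn}
A \underline{graph over $T$} is a connected graph $X$, with multiple edges
allowed, on which $G$ acts with finitely many orbits of vertices and edges,
together with an equivariant surjection $f\colon X\to T$ that takes vertices to
vertices and edges to edges. If $V$ and $E$ are its sets of vertices and
unoriented edges, its \underline{complexity} is
\[
c(X)=w(V)-w(E).
\]
\end{defn}

The stabilizer of a vertex or edge of $X$ lies in the stabilizer of its image
in $T$. In particular, an element fixing an edge of $X$ fixes both of its ends.
Since $M$ has weight $0$ and each $\Gamma_i$ has weight $1$, we have $c(T)=n$.

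\begin{lem}\label{lem:start}
If $G$ is generated by $r$ elements, then there is a graph over $T$ of
complexity $r-1$.
\end{lem}

\begin{proof}
Let $s_1,\dots,s_r$ be the generators. Choose an edge path $\gamma_j$ in $T$
from the vertex $M$ to the vertex $s_jM$ that begins by running out and back
along each of the $n$ edges at $M$. In the Cayley graph of $G$, subdivide the
edge from $h$ to $hs_j$ and map it edge by edge to $h\gamma_j$. The result is a
graph over $T$; the initial detours ensure that the map is onto. The action is
free, so every stabilizer has weight $-1$, and the quotient is a subdivided
wedge of $r$ circles. So the complexity is $|E/G|-|V/G|=r-1$.
\end{proof}

\begin{defn}
Let $X$ be a graph over $T$. Suppose that distinct edges $e_1,e_2$ share an
endpoint and that $f(e_1)=f(e_2)$. Their other endpoints $v_1,v_2$, which may
coincide, satisfy $f(v_1)=f(v_2)$. To \underline{fold} these edges is to glue
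$e_1$ to $e_2$ in $E$, and $v_1$ to $v_2$ in $V$. The incidence relation and
the map $f$ descend, so the result is again a graph over $T$.
\end{defn}

\begin{lem}\label{lem:fold}
A fold does not increase the complexity.
\end{lem}

\begin{proof}
Let $\Delta_V$ and $\Delta_E$ be the changes in $w(V)$ and $w(E)$. We must show
that $\Delta_V\leq\Delta_E$. If $G_{e_1}$ or $G_{e_2}$ is trivial, then
$\Delta_V\leq1=\Delta_E$ by Lemma~\ref{lem:glue}(a).

Suppose that neither is trivial. After translating by an element of $G$, we may
assume that $f(e_1)$ joins the vertex $M$ to the vertex $\Gamma_i$. The
stabilizer of the glued edge lies in $M$, so $\Delta_E=0$ by
Lemma~\ref{lem:glue}(b). For $k=1,2$, the group $G_{v_k}$ contains $G_{e_k}$,
and hence a nontrivial power $m_k$ of $\mu$. If some $G_{v_k}$ is nonabelian,
then $\Delta_V\leq0$ by Lemma~\ref{lem:glue}(c). So assume that both are
abelian. By Lemma~\ref{lem:glue}(b), it suffices to show that the stabilizer
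$H$ of the glued vertex is abelian.

Now $H$ fixes an end of $f(e_1)$, so $H\subset\Gamma_i$. Each $G_{v_k}\subset H$
commutes with $m_k$, so it lies in $P_i$ by Lemma~\ref{lem:peripheral}. If
$v_2=gv_1$, then $g\in H$ and $gm_1g^{-1}\in G_{v_2}\subset P_i$, so the same
lemma gives $g\in P_i$. Thus, whether or not $v_1$ and $v_2$ lie in one orbit,
the generators of $H$ given by Lemma~\ref{lem:glue} lie in the abelian group
$P_i$.
\end{proof}

\begin{lem}\label{lem:end}
Every graph over $T$ is turned into $T$ by finitely many folds.
\end{lem}

\begin{proof}
A fold either lowers the number of edge orbits, or preserves these orbits and
strictly enlarges the stabilizers in one of them. The stabilizer of an edge
always remains inside that of its image in $T$. The latter is infinite cyclic,
so it has no infinite ascending chain of subgroups. Hence after finitely many
folds we reach a graph $X$ with no fold available. Then $f$ takes paths without
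backtracking to paths without backtracking. Since $X$ is connected and $T$ is a
tree, $f$ is injective, and so it is an equivariant isomorphism.
\end{proof}

\begin{thm}
If $K_1,\dots,K_n$ are nontrivial knots, then the group of $K_1\#\dots\#K_n$
needs at least $n+1$ generators, and
\[
t(K_1\#\dots\#K_n)\geq n.
\]
\end{thm}

\begin{proof}
Writing each $K_i$ as a sum of prime knots does not decrease $n$, so we may
assume that the $K_i$ are prime. Suppose that $G$ is generated by $r$ elements,
and let $X$ be the graph given by Lemma~\ref{lem:start}. By
Lemmas~\ref{lem:fold} and~\ref{lem:end},
\[
r-1=c(X)\geq c(T)=n.
\]
By Remark~\ref{rem:rank}, we may take $r=t(K_1\#\dots\#K_n)+1$.
\end{proof}

\end{document}
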